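# Work distribution functions for hysteresis loops of an Ising magnet above and below the transition temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the work done on a nearest-neighbour Ising ferromagnet with Glauber dynamics when the field is taken round a cycle of duration $2\tau$. For $N\to\infty$ spins the distribution is Gaussian at every temperature and driving rate, with mean $Na$ and variance $Nv$. In every dimension $d\ge2$ we prove that the slow-driving law of a single spin, $v\simeq2a\propto1/\tau$, holds if and only if $T>T_c$. On the square lattice, at every $T<T_c$, the mean tends to zero while the variance diverges as $v=\tau^{2+o(1)}$. We also find the exponent governing the lower tail of the distribution.

## I. Introduction

Suppose that the hysteresis loop of a magnet is measured many times. Its area, which is the work done by the field, changes from run to run. One expects a slower sweep to make the loop both thinner and more reproducible, since the magnet then stays closer to equilibrium. We show that for a large magnet in its ordered phase the second expectation can be badly wrong.

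Marathe and Dhar [1] studied the work distribution for one Glauber spin. For slow driving they found a Gaussian with mean proportional to the driving rate. Its variance is twice the mean, in accord with the fluctuation relations [2]. They left open the case of interacting spins, asking in particular what happens on crossing the transition temperature.

The single spin has since been solved exactly for several protocols [3]. The slow-driving law and its Green–Kubo coefficient have been derived for systems with a finite relaxation time [4]. For interacting spins there are mean-field calculations [5], studies of chains and finite square lattices [6], and a recent field theory of work cumulants near a critical point [7]. Below $T_c$, phenomenological droplet theory predicts a logarithmic decay of the mean loop area [8] and describes simulated switching statistics [9]. The closest rigorous work is that of Schonmann and Shlosman [10], who found the lifetime of the metastable phase in a constant field. We know of no earlier theorem giving the slow-driving fluctuations of the work for a short-range magnet below $T_c$.

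Here we treat the Ising model itself, with the thermodynamic limit taken first. Section II defines the model and Section III states the results. Section IV proves those valid in any dimension. Section V treats the ordered phase in two dimensions, and Section VI is a discussion.

## II. Model and dynamics

Consider $N=L^d$ spins on a periodic cubic lattice. In units of $k_BT$ the energy is
$$-K\sum_{\langle xy\rangle}\sigma_x\sigma_y-h(t)M,\qquad M=\sum_x\sigma_x ,$$
with $K\ge0$. The critical coupling is $K_c$. Each site has a Poisson clock of rate 1. When it rings, the spin is reset to $\pm1$ with probability $\frac12[1\pm\tanh(h+K\sum_{y\sim x}\sigma_y)]$.

The field is $h(t)=f(t/\tau)$ for $0\le t\le2\tau$. We assume that $f$ is $C^1$ on $[0,1]$, with $f(0)=-H$, $f(1)=H$, $f'>0$ on $(0,1)$, and $f(2-u)=f(u)$. Triangular and sinusoidal cycles are included. For $t\le0$ the system is in equilibrium at field $-H$. The work is
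$$W=\sum_xW_x,\qquad W_x=-\int_0^{2\tau}\dot h\,\sigma_x\,dt .$$
All of it is dissipated, since $\Delta F=0$.

We write $m(t)=\langle\sigma_0(t)\rangle$, and $m_{\rm eq}(h)$ for the equilibrium magnetization. Positive constants $c,C$ never depend on $\tau$ or $L$.

*Basic properties.* We use the same clocks and random numbers for all initial states, boundary conditions and fields. Three standard facts will be needed.

**(P1)** Raising the initial state, the boundary spins or the field raises the whole trajectory.

**(P2)** Let $c_0=2de^2$ and $n\ge c_0u$. Outside an event of probability $e^{-n}$, the spin $\sigma_x(t+u)$ depends only on the time-$t$ spins and the later clocks within distance $n$ of $x$. Indeed, the expected number of chains of $n$ successive rings ending at $x$ is at most $(2du)^n/n!$.

**(P3)** Increasing functions of the configuration, at equal or different times, have nonnegative covariance. This follows from the FKG inequality, Harris's theorem [11] and (P1).

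*Loss of memory.* Call a field *regular* if $h\ne0$ or $K<K_c$. Weak mixing holds at every regular field [12]. Hence, at a constant regular field on $\mathbb Z^d$, the two *extreme copies* (started from all plus and all minus) disagree at a given site with probability decaying exponentially in time [13]. We extend this to a changing field.

**Lemma 1.** Let $\mathcal I$ be a compact interval of regular fields. Suppose that $h(t)\in\mathcal I$ during a time $u$, and that $|\dot h|$ is below a constant depending on $\mathcal I$. Then the extreme copies run for this time disagree at a given site with probability at most $Ce^{-c\sqrt u}$.

*Proof.* We use the recursion familiar from constant fields [13]. Let $p(u)$ be the largest disagreement probability in a class of protocols closed under time shifts. It is nonincreasing.

Apart from the exception in (P2), disagreement at time $2u$ requires two independent events: a disagreement within distance $c_0u$ at time $u$, and a disagreement of the extreme copies restarted at time $u$. Thus
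$$p(2u)\le(2c_0u+3)^dp(u)^2+e^{-u}.$$
So the bound $p(u)\le e^{-\sqrt u}$, once true for one sufficiently large $u$, passes to $2u,4u,\dots$

For a constant field in $\mathcal I$ the bound holds strictly at a large power of 2. By continuity it holds there, and hence at all larger powers of 2, for all protocols staying near that field. Cover $\mathcal I$ by finitely many such neighbourhoods and choose one time $u_0$ that works for all of them. A sufficiently slow protocol stays in one neighbourhood during any time $u_0$. The recursion, applied to the class of these slow protocols, gives the claim. ∎

We record two consequences. First, let $\sigma_x^{\pm,n}(t)$ be the spin at $x$ for the dynamics run from $t=-\infty$ in the cube of radius $n$ about $x$, with $\pm$ boundary condition. These bracket the true spin, on $\mathbb Z^d$ and on any torus containing the cube. Using (P2) back to time 0, and then Lemma 1 at the constant field $-H$, we get
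$$\mathbb P\big(\sigma_x^{+,n}(t)\ne\sigma_x^{-,n}(t)\big)\le Ce^{-c\sqrt n},\qquad n\ge4c_0\tau. \tag{1}$$

Second, let $\tau$ be large and $0\le s\le\tau\le t\le2\tau$. The interval $[s,t]$ contains a stretch of length $c(t-s)$ on which $h\ge H/2$. Lemma 1 and (P2) give
$$\mathbb P\big(\text{extreme copies started at }s\text{ disagree at }(x,t)\big)\le Ce^{-c\sqrt{t-s}}. \tag{2}$$

## III. Results for the work distribution

Define
$$a(\tau)=\lim_{L\to\infty}\frac{\langle W\rangle}N,\qquad v(\tau)=\lim_{L\to\infty}\frac{{\rm Var}\,W}N .$$
To describe the lower tail, let $I_\theta(\tau)$ be any limit point, as $L\to\infty$, of
$$-\frac1N\ln\mathbb P\Big(W\le\langle W\rangle-\frac{\theta N}{\ln\tau}\Big).$$
For $d=2$ and $K>K_c$, let $w$ be the surface free energy, in units of $k_BT$, of the Wulff droplet of unit area.

**Theorem.** Let $d\ge2$. All asymptotic statements refer to $\tau\to\infty$.

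**(a)** For all $K$ and $\tau$ the limits $a,v$ exist, and $(W-\langle W\rangle)/\sqrt N$ converges in law to a centred Gaussian of variance $v$. Moreover $v\le C(1+\tau)^d$ and $a\to0$.

**(b)** If $K<K_c$, then $\tau a\to\Theta$ and $\tau v\to2\Theta$, where
$$\Theta=\int_0^2f'(u)^2\zeta(f(u))\,du\in(0,\infty),\qquad \zeta(h)=\int_0^\infty\sum_x{\rm Cov}_h\big(\sigma_0(0),\sigma_x(t)\big)\,dt .$$
Here ${\rm Cov}_h$ refers to equilibrium at field $h$. Also $I_\theta\ge\tau^{1-o(1)}$ for every $\theta>0$.

**(c)** If $K\ge K_c$, then $\tau a\to\infty$.

**(d)** If $d=2$ and $K>K_c$, then
$$v(\tau)=\tau^{2+o(1)},\qquad\text{and}\qquad I_\theta(\tau)=\tau^{-2+o(1)}\quad\text{for }0<\theta<w^2/12 .$$

We note some features of these results.

(i) For $K=0$ we have $\zeta={\rm sech}^2h$. A triangular cycle with $\tau=2\tau_m$ gives $a\simeq(4H/\tau_m)\tanh H$, which is the slow-cycle formula of [1].

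(ii) The Crooks relation $P(W)=e^WP(-W)$ holds at all temperatures. It does not force $v=2a$, because it involves tails outside the Gaussian region. In case (d) the ratio $v/2a$ diverges.

(iii) The picture behind (d) is that the magnet is reversed by droplets roughly a distance $\tau$ apart. Each therefore controls about $\tau^2$ spins. By (a), the resulting exponent is the largest that a local dynamics allows.

## IV. Derivations in general dimension

### A. Arbitrary rates

Let $W_x^{(n)}$ be $W_x$ computed with $\sigma_x^{-,n}$. These variables are bounded, translation invariant, and independent at separations beyond $2n$. Their sum obeys the central limit theorem for finitely dependent fields. By Eq. (1),
$${\rm Var}\sum_x\big(W_x^{(n+1)}-W_x^{(n)}\big)\le CNn^de^{-c\sqrt n}.$$
Sum the square roots of these bounds from $n$ to $L/4$. The remainder $W-\sum_xW_x^{(\lfloor L/4\rfloor)}$ has $L^2$ norm at most $CNe^{-c\sqrt L}$. Hence $N^{-1}{\rm Var}\big(W-\sum_xW_x^{(n)}\big)\to0$ when $L\to\infty$ and then $n\to\infty$.

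This proves the Gaussian limit, with $a=\langle W_0\rangle$ and
$$v=\sum_x{\rm Cov}(W_0,W_x)=\iint\dot h(s)\dot h(t)\,\mathcal C(s,t)\,ds\,dt \tag{3}$$
evaluated on $\mathbb Z^d$. Here $\mathcal C(s,t)=\sum_x{\rm Cov}(\sigma_x(s),\sigma_0(t))$.

By Eq. (1), these covariances are at most $Ce^{-c\sqrt{|x|}}$ for $|x|\ge C(1+\tau)$. Since $|W_x|\le4H$, we get $v\le C(1+\tau)^d$. Finally, Lemma 1 gives $m(u\tau)\to m_{\rm eq}(f(u))$ whenever $f(u)\ne0$. Thus $a\to-\oint m_{\rm eq}\,dh=0$, which completes (a).

### B. Slow rates above $T_c$

On the torus let $\pi_s$ be the Gibbs measure at field $h(s)$, and $P_{s,t}$ the transition operator. Since $\pi_s$ is stationary for the generator at time $s$,
$$\frac d{ds}\pi_s(P_{s,t}\sigma_0)=\dot h(s)\,\mathcal C_0(s,t),\qquad\mathcal C_0(s,t)={\rm Cov}_{\pi_s}(M,P_{s,t}\sigma_0).$$
The integral over $0\le s\le t$ equals $m_{\rm eq}(h(t))-m(t)$. Letting $L\to\infty$, we obtain
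$$a=\iint_{s<t}\dot h(s)\dot h(t)\,\mathcal C_0(s,t)\,ds\,dt. \tag{4}$$
The function $\mathcal C_0$ is just $\mathcal C$ for the protocol held at $h(s)$ before time $s$.

For $K<K_c$ all fields are regular. By Lemma 1 and (P2), outside an event of probability $Ce^{-c\sqrt u}$ each spin is determined by the clocks within distance $c_0u$ during the preceding time $u$. The terms of $\mathcal C$ and $\mathcal C_0$ are therefore bounded by $C\exp(-c\sqrt{|x|+|t-s|})$, uniformly for large $\tau$.

With $s/\tau$ and $t-s$ fixed, both sets of terms converge to the equilibrium covariances at field $f(s/\tau)$. Dominated convergence in Eqs. (3) and (4) gives $\tau a\to\Theta$ and $\tau v\to2\Theta$. Positivity of $\Theta$ follows from (P3).

For the tail we use Hoeffding's inequality for dependent variables [14]. Consider $n$ variables bounded by $b$, whose dependency graph has degree less than $\Delta$. Their sum falls below its mean by $z$ with probability at most
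$$\exp\big(-z^2/2\Delta nb^2\big). \tag{5}$$
Take $u=\tau^\delta$. Bracket each spin by the two extreme copies run in the space-time box just described, with the corresponding boundary conditions. Replace it by whichever makes the work smaller. This lowers the mean by at most $CNe^{-c\sqrt u}$.

Cutting time into unit intervals, we have $n\le CN\tau$, $b\le C/\tau$ and $\Delta\le Cu^{d+1}$. Hence $I_\theta\ge c\tau^{1-(d+1)\delta}/\ln^2\tau$ for every $\delta>0$. This proves (b).

### C. Slow rates at and below $T_c$

Let $J_+$ and $J_-$ be the probability fluxes for flipping a spin up and down between a given pair of configurations. Summing over pairs, $\sum(J_+-J_-)=N\dot m/2$ and $\sum(J_++J_-)\le N$. The entropy production rate therefore satisfies
$$\sum(J_+-J_-)\ln\frac{J_+}{J_-}\ge2\sum\frac{(J_+-J_-)^2}{J_++J_-}\ge\frac{N\dot m^2}2 .$$
The mean work is the integral of this rate plus a nonnegative final relative entropy.

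The field passes from $-\epsilon$ to $\epsilon$ in a time at most $C\epsilon\tau$. The Cauchy–Schwarz inequality gives $\liminf\tau a\ge c\,m_{\rm eq}(\epsilon)^2/\epsilon$. Now $m_{\rm eq}(\epsilon)\ge c\epsilon^{1/3}$ at $K_c$ [15], and hence for $K\ge K_c$ by Griffiths' inequality. Letting $\epsilon\to0$ proves (c).

## V. The ordered phase in two dimensions

Now $d=2$ and $K>K_c$. In subsections A–C the field $h>0$ is constant, and $o(1)$ refers to $h\to0$. Building a droplet through nested Wulff shapes and spreading it by percolation are ideas of [10]. We need these estimates as stochastic inequalities, and derive them in that form using censoring.

### A. Notation and known results

Let $m_s$ be the spontaneous magnetization and $\alpha$ the surface tension, viewed as a norm. The unit-area Wulff shape $\Omega$ is strictly convex, and its boundary has $\alpha$-length $w$. A closed curve whose convex hull has area $u^2$ has $\alpha$-length at least $wu$. Put
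$$\Lambda(r)=\mathbb Z^2\cap(r/h)\Omega,\qquad\Phi(r)=wr-2m_sr^2 .$$
The function $\Phi$ has its maximum $A=w^2/8m_s$ at $r_c=w/4m_s$.

We write $\mu_h$ for the infinite-volume Gibbs state, and $\mu^\pm_{V,h}$ for the Gibbs measure in $V$ with all outside spins $\pm$. Let $\rho_r$ be the law that equals $\mu_h$ on $\Lambda(r)$ and is minus elsewhere. The notation $\lambda\succeq q\lambda'$ means that $\lambda$ stochastically dominates the mixture of $\lambda'$, with weight $q$, and the all-minus state.

In a region with minus boundary, let $S(r)$ be the event that no nearest-neighbour minus path from the boundary reaches a site in or adjacent to $\Lambda(r)$. Conditioning on the minus cluster of the boundary shows that
$$\text{given }S(r),\text{ the law on }\Lambda(r)\text{ lies stochastically between }\mu_h\text{ and }\mu^+_{\Lambda(r),h}. \tag{6}$$
At zero field this holds with the plus phase in place of $\mu_h$.

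We use the following known results, valid for all $K>K_c$.

**(F1)** In the plus phase, and hence under $\mu_h$, a ring $\Lambda(r')\setminus\Lambda(r)$ with $r<r'$ contains a surrounding plus circuit with probability $1-o(1)$ [16].

**(F2)** Take zero field and a simply connected region with minus boundary. The expected number of contours visiting dual sites $x_1,\dots,x_n$ in this cyclic order is at most $\exp[-\sum_i\alpha(x_{i+1}-x_i)]$ [17].

**(F3)** Let $Y_V=\sum_{x\in V}(\sigma_x+m_s)$. For a square $Q$ of side $n\to\infty$ and small fixed $b>0$, we have $\mu^-_{Q,0}(Y_Q\ge2m_sbn^2)\le e^{-(w\sqrt b-o(1))n}$ [18].

**(F4)** For $u<r$, we have $\mu^-_{\Lambda(r),0}(S(u))\ge e^{-(wr+o(1))/h}$.

This is the usual Wulff lower bound [17,18]. In the random-cluster representation, FKG joins long dual connections of fixed size into a circuit just inside $\Lambda(r)$, at the stated cost. Inside the outermost such circuit, an open circuit surrounds $\Lambda(u)$ with probability $1-o(1)$. Its cluster is coloured plus with probability $1/2$.

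**(F5)** For each $r$ there is $B$ such that the centred square $Q$ of side $B/h$ satisfies $\mu^-_{Q,h}(S(r))\to1$. Indeed, for large $B$ an external contour follows the sides of $Q$, with rounded corners [19].

**(F6)** Start from the minus phase on $\mathbb Z^2$ and apply the field $h$. If $0<\lambda<A/3$, the magnetization at time $e^{\lambda/h}$ tends to $-m_s$. This is Theorem 1(i) of [10] in our units.

**(F7)** Suppose that the initial law in a finite region has a decreasing density with respect to the Gibbs measure. Then suppressing updates according to a fixed schedule stochastically lowers the law at later times [20].

**(F8)** Suppose that the sites of $U$ can be ordered so that at most $k$ bonds join any initial segment to the rest. Then the relaxation time in $U$ is at most $C|U|e^{Ck}$, for every boundary condition and bounded field [21].

### B. Enlarging a droplet by one ring

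Fix $R$, and take $\epsilon$ sufficiently small depending on $R$. For $r\in[\epsilon,R]$ put
$$r_1=r-\epsilon^2,\quad r_2=r,\quad r_3=r+\epsilon,\quad r_4=r+\epsilon+\epsilon^2,\quad\Lambda_i=\Lambda(r_i).$$
Let $\nu=\mu^-_{\Lambda_4,h}$ and $S=S(r_3)$. Let $D$ be the event that $\Lambda_2\setminus\Lambda_1$ contains a surrounding plus circuit. By (6) and (F1), $\nu(D|S)\to1$.

**Lemma 2.** We have $\liminf h\ln\nu(S|D)\ge-[\Phi(r_4)-\Phi(r_1)]_+$. If $r_1>r_c$, then $\nu(S|D)\to1$.

*Proof.* Let $\nu_0=\mu^-_{\Lambda_4,0}$ and $Z(E)=\nu_0(e^{hY_{\Lambda_4}}1_E)$, so that $\nu(E)\propto Z(E)$.

For $r_3<u<r_4$, apply Jensen's inequality on $S(u)\subset S$, using (6) and (F4). Letting $u\uparrow r_4$ gives
$$Z(S\cap D)=(1-o(1))Z(S)\ge e^{-(\Phi(r_4)+o(1))/h}. \tag{7}$$
For upper bounds we control the magnetization inside and outside the convex hull of a contour, and then sum over contours.

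*Inside.* Tile the plane by squares of side $\eta/h$. Let $G$ be the event that every tile contained in $\Lambda_4$ has magnetization per site at most $m_s+\eta$. For fixed $h_0>0$, monotonicity and convexity give
$$\ln\nu_0(e^{h_0M_{\rm tile}})\le h_0\,|{\rm tile}|\,\big(m_{\rm eq}(h_0)+o(1)\big).$$
Taking $h_0$ small yields $\nu_0(G^c)\le e^{-c/h^2}$, so $Z(G^c)$ is negligible. On $G$, the sites of $\Lambda_4$ in any convex set of area $u^2/h^2$ contribute at most $(2m_su^2+C\eta)/h^2$ to $Y_{\Lambda_4}$.

*Outside.* Let $V\subset\Lambda_4\setminus\Lambda_1$. Take a square $Q\supset\Lambda_4$ whose side is a large multiple of $1/h$. Under $\mu^-_{Q,0}$, the variable $Y_{Q\setminus V}$ is bounded by $C/h^2$ and has mean $o(h^{-2})$. It therefore exceeds $-\eta/h^2$ with probability bounded below. Combining this with FKG and (F3), and letting $\eta\to0$, gives
$$\nu_0(Y_V\ge2m_sb/h^2)\le e^{-(w\sqrt b-o(1))/h}.$$
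Only $b\le C\epsilon$ is possible, and for such $b$ we have $2m_sb\le w\sqrt b$. Hence $\nu_0(e^{hY_V})\le e^{o(1)/h}$, uniformly in $V$.

*Sum over contours.* On $D$ an external contour $\gamma$, with minus spins on its outer side, surrounds $\Lambda_1$. Given that $\gamma$ occurs with these signs, the spins outside it are dominated by $\nu_0$. If its hull has area $u^2/h^2$, the two preceding estimates give
$$Z(\{\gamma\text{ occurs}\}\cap G)\le\nu_0(\gamma\text{ occurs})\,e^{(2m_su^2+C\eta+o(1))/h}.$$

Mark $n=n(\eta)$ vertices of $\gamma$ whose hull has area at least $(u^2-\eta)/h^2$, and list them in the order visited. The number of possible lists is polynomial in $1/h$. By (F2), each list contributes at most $e^{-(\mathcal E(\Gamma)-C\eta-o(1))/h}$. Here $\Gamma$ is the polygon through the marked points, rescaled by $h$, and
$$\mathcal E(\Gamma)=\alpha\text{-length}(\Gamma)-2m_s\,{\rm area}({\rm hull}\,\Gamma).$$
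A curve with hull area $u^2$ has $\mathcal E\ge\Phi(u)$. Letting $\eta\to0$ and using the concavity of $\Phi$,
$$\limsup h\ln Z(D)\le-\min\{\Phi(r_1),\Phi(r_4)\}.$$
With Eq. (7) this proves the first claim.

On $D\setminus S$ the contour also has a vertex within distance 2 of $\Lambda_3$, which we mark as well. Fix $r_c<r_-<r_1$ and $r_3<r_+<r_4$. Consider closed curves in $r_4\Omega$ that meet $r_+\Omega$ and have hull area at least $r_-^2$. We claim that the infimum of $\mathcal E$ over these curves exceeds $\Phi(r_4)$.

If not, compactness and lower semicontinuity of length give such a curve with $\mathcal E\le\Phi(r_4)$. Since $\Phi$ decreases strictly beyond $r_c$, its hull must be $r_4\Omega$ and its length $wr_4$. By strict convexity it contains the whole boundary of $r_4\Omega$. It also contains an interior arc, so it is longer than $wr_4$, a contradiction.

Taking $\eta$ small now gives $Z(D\setminus S)/Z(D\cap S)\to0$. ∎

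**Lemma 3.** Start from $\rho_r$ and update only the ring $\Lambda_4\setminus\Lambda_2$ for a time $e^{C\epsilon/h}$, where $C$ depends only on $K$. The resulting law is $\succeq q\rho_{r+\epsilon}$, with $q\ge(1-o(1))\nu(S|D)$.

*Proof.* Let $\xi$ be the frozen configuration in $\Lambda_2$. Order the sites of the ring by angle. Then (F8) applies with $k\le C(1+\epsilon/h)$. Every ring configuration has equilibrium probability at least $e^{-O(h^{-2})}$. So at the stated time the law in the ring is pointwise at least $(1-o(1))\nu(\cdot|\xi)$.

It remains to treat an exact sample from $\nu(\cdot|\xi)$, with $\xi$ drawn from $\mu_h$. The function $g(\xi)=\nu(S|\xi)$ is increasing, and $S$ has probability $\mu_h(g)$. Given $S$, the law of $\xi$ is proportional to $g\mu_h$, which dominates $\mu_h$ by FKG. Given $\xi$ and $S$, the spins in $\Lambda_3\setminus\Lambda_2$ dominate $\mu_h(\cdot|\xi)$, as in (6). Thus the law given $S$ dominates $\rho_{r+\epsilon}$.

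Finally, (F1) and (6) give
$$\mu_h(g)\ge(1-o(1))\,\mu^+_{\Lambda_3,h}(g)\ge(1-o(1))\,\nu(g|S).$$
Since $D$ depends only on $\xi$, the Cauchy–Schwarz inequality gives
$$\nu(g|S)=\frac{\nu(g^2)}{\nu(S)}\ge\frac{\nu(S\cap D)^2}{\nu(S)\nu(D)}=\nu(D|S)\,\nu(S|D).\qquad∎$$

### C. Nucleation and growth

**Lemma 4.** Fix $R,\delta>0$. For small $h$, the dynamics in $\Lambda(R+1)$ with minus boundary, started from all minus, has law $\succeq e^{-(A+\delta)/h}\rho_R$ at time $e^{\delta/h}$.

*Proof.* By (F7) we may impose a schedule. First equilibrate $\Lambda(2\epsilon)$, which takes a time $e^{C\epsilon/h}$ by (F8). The sites adjacent to $\Lambda(\epsilon)$ are all plus with probability at least $e^{-C\epsilon/h}$. The law is therefore $\succeq e^{-C\epsilon/h}\rho_\epsilon$.

Now apply Lemma 3 at $r=\epsilon,2\epsilon,\dots$ until the radius reaches $R$. The bounds compose by (P1). By Lemma 2, the total cost in the exponent, in units of $1/h$, is at most
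$$\sum_j\big[\Phi(j\epsilon+\epsilon)-\Phi(j\epsilon)\big]_++O(\epsilon)\le A+O(\epsilon).$$
Choose $\epsilon$ small, and suppress all updates during the remaining time. ∎

**Lemma 5.** There is $R$ with the following property. For any $\delta,b>0$, the dynamics on $\mathbb Z^2$ started from $\rho_R$ satisfies $\langle\sigma_z(t)\rangle\ge m_s-o(1)$, uniformly for $|z|\le e^{b/h}$ and $t\ge(1+|z|)e^{\delta/h}$.

*Proof.* By (F5) and (6), some square $Q$ of side $B/h$ has $\mu^-_{Q,h}\succeq(1-o(1))\rho_{2r_c}$.

Choose $\kappa$ so that $\kappa\Omega$ contains the four unit vectors and has no lattice point on its boundary. Put $\mathcal N=\mathbb Z^2\cap\kappa\Omega$ and $\ell=\lfloor B'/h\rfloor$. For large fixed $B'$ the squares $Q+\ell y$, $y\in\mathbb Z^2$, are mutually nonadjacent. Those with $y\in\mathcal N$ lie inside $\Lambda(\kappa B')$. The others neither meet nor touch $\Lambda(\kappa B'+1)$.

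For a set $\mathcal O$ of *occupied* sites, let $\pi_{\mathcal O}$ be the product of the measures $\mu^-_{Q+\ell y,h}$ over $y\in\mathcal O$, with minus spins elsewhere.

*One step.* Run the dynamics in $\Lambda(\kappa B'+1)$ with minus boundary, starting from $\pi_{\{0\}}$. This law has a decreasing density, so (F7) applies. Use Lemma 3 repeatedly from radius $2r_c$ to $\kappa B'$. By Lemma 2 each step succeeds with probability $1-o(1)$. For small $\epsilon$, the law at time $t_0=e^{\delta/2h}$ is thus
$$\succeq q\rho_{\kappa B'}\succeq q\pi_{\mathcal N},\qquad q=1-o(1). \tag{8}$$

*Iteration.* Colour $\mathbb Z^2$ with a fixed number $k$ of colours, so that regions $\Lambda(\kappa B'+1)+\ell x$ of equal colour neither meet nor touch. Start from $\mathcal O=\{0\}$ and cycle through the colours in rounds of length $t_0$.

In each round, try every occupied site $x$ of the current colour that has not been tried before. With probability $q$ the trial succeeds and all of $x+\mathcal N$ becomes occupied. Otherwise all of $x+\mathcal N$ is vacated. We may draw the independent outcomes for all sites in advance.

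By (P1) and Eq. (8), the true law after each round dominates the average of $\pi_{\mathcal O}$. The untouched squares are simply held in equilibrium with minus boundary. The same device covers times between rounds.

*Percolation.* Call $y$ *safe* if all outcomes in $y+\mathcal N$ are successes. Once occupied, a safe site stays occupied and is tried within $k$ rounds. A safe path of $n$ steps from $0$ to $y$ therefore makes $y$ occupied from round $kn$ onward.

Safety has finite-range dependence. So any given $j$ sites are all unsafe with probability at most $\eta^j$, where $\eta=o(1)$. Consider clusters of unsafe sites, with diagonal connections allowed, and fix a shortest path from $0$ to $y$. The Peierls estimate gives two bounds:

- The probability that a cluster contains or surrounds $0$ or $y$ is at most $C\sum_{j\ge1}j(C\eta)^j=o(1)$.
- The probability that the path meets a cluster of more than $1/h$ sites is at most $C(1+|y|)(C\eta)^{1/h}$. This is $o(1)$ for $|y|\le e^{b/h}$.

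Outside these events, detours along the outer boundaries of clusters give a safe path of length at most $C(1+|y|)/h$. At the centre of an occupied square the magnetization is at least $m_s-o(1)$. This proves the claim for $z=\ell y$, starting from $\pi_{\{0\}}$.

For general $z$, shift the grid. It suffices to take $R$ so large that $\Lambda(R)$ contains every translate of $Q$ by a vector in $[0,\ell)^2$. ∎

### D. Variance of the work

We return to the swept field. The upper bound on $v$ is in part (a), so we need only the lower bound.

When the rising field crosses zero, the state is dominated by the minus phase. Also, the magnetization started from the minus phase in a constant positive field increases with time. Apply (P1) and (F6) at the field $\lambda/\ln\tau$. For each $\lambda<A/3$, on the rising branch,
$$m(t)\le-m_s+o(1)\qquad\text{as long as }h(t)\le\lambda/\ln\tau. \tag{9}$$

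Fix a small $\delta>0$. Let $t_1$ be the time at which the rising field reaches
$$h=\frac A{(3+\delta)\ln\tau},$$
and put $t_*=\tau^{1-\delta}$. Let $\mathcal B$ be a square of side $\tau^{1-2\delta}$, and let $J=[t_1+2t_*,\,t_1+3t_*]$. Let $X$ be the average of $\sigma_x(t)$ over $\mathcal B\times J$. The field in $J$ is $h(1+o(1))$, so Eq. (9) gives
$$\langle X\rangle\le-m_s+o(1). \tag{10}$$

We show that $X$ nevertheless has an appreciable chance of being nonnegative. By (P1) we may start from all minus at $t_1$ and keep the field at $h$. Take $R$ from Lemma 5. Use Lemmas 4 and 5 with a parameter $\delta'$ so small that $e^{\delta'/h}\le\tau^{\delta/2}$.

Fill $\mathcal B$ with nonadjacent translates of $\Lambda(R+1)$. Divide $[t_1,t_1+t_*]$ into intervals of length $e^{\delta'/h}$. In each interval apply Lemma 4 independently in every translate, and restart from all minus if none succeeds. There are at least $\tau^{3-6\delta}$ attempts, each with success probability at least $\tau^{-3-3\delta/2}$. Hence, with probability at least $\tau^{-8\delta}$, this lower process produces a translate of $\rho_R$ centred in $\mathcal B$ by time $t_1+t_*$.

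Starting from such a droplet, Lemma 5 applies throughout $\mathcal B\times J$. The mean of $X$ is then at least $m_s-o(1)$. Since $X\le1$, the event $X\ge0$ then has probability at least $m_s/2$. Thus $\mathbb P(X\ge0)\ge c\tau^{-8\delta}$, and Eq. (10) gives
$${\rm Var}\,X\ge c\tau^{-8\delta}.$$

Now split Eq. (3) according to the branches containing $s$ and $t$. When both lie on the same branch, every term is nonnegative by (P3). Keeping only $s,t\in J$, where $\dot h\ge c/\tau$, these terms contribute at least
$$\frac c{\tau^2}\int_J\int_J\mathcal C(s,t)\,ds\,dt\ \ge\ \frac c{\tau^2}\,|J|^2\,|\mathcal B|\,{\rm Var}\,X\ \ge\ c\,\tau^{2-14\delta}.$$

For $s<\tau<t$, use Eq. (2) at distances up to $C\tau$ and Eq. (1) beyond. This gives
$$\mathcal C(s,t)\le C\tau^2e^{-c\sqrt{t-s}}+Ce^{-c\sqrt\tau}.$$
Since $|\dot h|\le C/\tau$, the terms linking the two branches contribute only $O(1)$. As $\delta$ is arbitrary, $v=\tau^{2+o(1)}$.

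### E. Lower tail of the distribution

Replace each spin by whichever of $\sigma_x^{\pm,n}(t)$ makes the work smaller, with $n=\lceil4c_0\tau\rceil$. By Eq. (1) the mean changes by at most $CNe^{-c\sqrt\tau}$. We obtain a sum of $N$ bounded variables with dependency degree at most $C\tau^2$. Equation (5) gives $I_\theta\ge c/(\tau\ln\tau)^2$.

For the opposite bound, note that $w^2/12=2m_sA/3$. We can therefore choose $0<\lambda_1<\lambda_2<A/3$ and $\theta'$ with
$$\theta<\theta'<2m_s(\lambda_2-\lambda_1).$$
Let $t_1$ now be the time at which the rising field reaches $h=\lambda_1/\ln\tau$. Place translates of $\Lambda(R)$ on a grid of spacing about $\tau^{1-2\delta}$ over the torus. Let $E$ be the event that all their spins are plus at $t_1$. Each spin is plus with probability at least $c$, so (P3) gives
$$\mathbb P(E)\ge\exp\big(-CN\tau^{-2+4\delta}\ln^2\tau\big).$$

By (P2), our estimates on $\mathbb Z^2$ apply to the torus as $L\to\infty$. Conditioning on $E$ has the following effects on the magnetization.

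- It never lowers it, by (P3).
- It raises it by at least $2m_s-o(1)$ from time $t_1+\tau^{1-\delta}$ until the field reaches $\lambda_2/\ln\tau$. This follows from Lemma 5 and Eq. (9).
- It changes it by at most $Ce^{-c\sqrt\tau}$ on the falling branch, by Eq. (2).

Hence $\langle W|E\rangle\le\langle W\rangle-\theta'N/\ln\tau$ for large $\tau$. Since $|W|\le4HN$, Markov's inequality gives
$$\mathbb P\Big(W\le\langle W\rangle-\frac{\theta N}{\ln\tau}\,\Big|\,E\Big)\ge\frac c{\ln\tau}.$$
Thus $I_\theta\le C\tau^{-2+4\delta}\ln^2\tau$ for every small $\delta>0$. This completes the proof of (d).

## VI. Discussion

We have shown that the slow-driving behaviour of a single spin survives interactions precisely in the paramagnetic phase. On the square lattice, crossing $T_c$ changes the variance per spin from $\tau^{-1}$ to $\tau^{2+o(1)}$. The cost per spin of a work deficit of order $1/\ln\tau$ drops from at least $\tau^{1-o(1)}$ to $\tau^{-2+o(1)}$.

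One consequence concerns free-energy measurements. When a work histogram looks Gaussian, it is common to estimate $\Delta F$ by $\langle W\rangle-\frac12{\rm Var}\,W$. For our cycle $\Delta F=0$, and the limiting histogram is Gaussian. Yet in the ordered phase of the square lattice this estimate, per spin, tends to $-\infty$ as the sweep is slowed. The order of limits matters here, since a system of fixed size eventually returns to the regime of [4].

We have not determined the variance at $T_c$, or below $T_c$ for $d\ge3$. In the latter case the droplet picture suggests $v=\tau^{d+o(1)}$, but we have proved only the upper bound. The factors hidden in $\tau^{o(1)}$, and the probability of negative total work in the ordered phase, also remain open.
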